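\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem*{conv}{Convention}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bif}{\mathcal{B}}
\newcommand{\Rep}{\mathcal{N}}
\newcommand{\Esc}{\mathcal{E}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ad}[1]{\underline{#1}}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title[Failure of combinatorial rigidity]{Filaments, Asymptotic Values, and the Failure of Combinatorial Rigidity for Entire Functions}
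\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Yoccoz' theorem, a generic quadratic polynomial on the boundary of the Mandelbrot set is determined by the pattern in which its periodic rays land together. We show that the transcendental analogue is false. Consider a one-parameter family of entire functions of finite type in which one singular value is free, the others are mapped to repelling cycles, and one of the latter is an asymptotic value. The simplest example is $\lambda ze^z$ with $|\lambda|>1$. Our first main result is that a generic parameter of the bifurcation locus lies on a non-degenerate continuum along which all cycles are repelling and no singular value escapes. This needs no growth condition. For maps of finite order, the same periodic rays land together throughout the continuum, although it meets uncountably many conjugacy classes.

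Our second main result identifies the cause: for maps of finite order with bounded local degrees and no asymptotic values, a generic parameter lies on no such continuum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of parameter spaces of polynomials is guided by the principle that a map ought to be determined by the pattern in which its periodic dynamic rays land together. Maps with a non-repelling cycle or an escaping critical point are the obvious exceptions. For the remaining maps, the principle is called \emph{combinatorial rigidity}. In degree two it is equivalent to local connectivity of the Mandelbrot set \cite{Sch}. Yoccoz proved it for all parameters that are not infinitely renormalizable \cite{Hub}, and hence for generic points on the boundary of the Mandelbrot set. Kozlovski and van Strien \cite{KvS} extended this to non-renormalizable polynomials of every degree. Henriksen's counterexamples in degree three \cite{Hen} are infinitely renormalizable.

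For transcendental entire functions, the language needed to ask the same question is now available. Dynamic rays exist for functions of finite order with bounded singular set \cite{RRRS}. If the post-singular set is bounded, then \emph{filaments} take their place without any growth condition \cite{BR}. For post-singularly finite functions, Pfrang, Petrat, Reinke, and Schleicher \cite{PPRS} assembled filaments into spiders and dynamic partitions, and used itineraries to decide which filaments land together. Such functions are determined by their combinatorics \cite{HSS,MPR,vS}.

Post-singularly finite maps are meant to serve as landmarks in parameter space. Whether combinatorics also determines the parameters between these landmarks has been studied mainly for exponential maps. There, Rempe and Schleicher \cite{RS} conjectured that it does, and Benini \cite{Ben1,Ben2} confirmed this for post-singularly finite and for combinatorially non-recurrent parameters.

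We show that the principle fails, and fails generically, when an asymptotic value is held in the Julia set while a second singular value moves.

We work in \emph{slices}. These are one-parameter natural families $(f_\lambda)$ of finite type in which one singular value $v$ is \emph{free}, while the others are \emph{passive}: they are persistently mapped to repelling cycles (Definition~\ref{def:slice}). The \emph{bifurcation locus} $\Bif$ is the set where the iterates of $v$ are not normal as functions of $\lambda$. Let $\Rep$ be the set of parameters for which all cycles are repelling and the orbit of $v$ is infinite and does not tend to $\infty$. The \emph{fiber} of a parameter is \emph{trivial} if no non-degenerate continuum in $\Rep$ contains this parameter. With the same definitions for $z^2+c$, triviality of all fibers is equivalent to local connectivity of the Mandelbrot set.

\begin{maintheorem}[Generic fibers are non-trivial]\label{main:nonrigid}
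Consider a slice in which some passive singular value is an asymptotic value. Then every parameter in a residual subset of $\Bif$ lies on a non-degenerate continuum $K\subset\Bif\cap\Rep$ with the following properties.
\begin{enumerate}
\item For every $\lambda\in K$, the orbit of $v$ is unbounded.
\item Every affine conjugacy class meets $K$ in a finite set.
\item If the maps have finite order, then all periodic rays of $f_\lambda$ land for every $\lambda\in K$, and which of them land together does not depend on $\lambda\in K$.
\end{enumerate}
\end{maintheorem}

The second main result shows that the asymptotic value is responsible.

\begin{maintheorem}[Slices without asymptotic values]\label{main:rigid}
Consider a slice of maps of finite order that have bounded local degrees and no finite asymptotic values. Then every parameter in a residual subset of $\Bif$ has trivial fiber.
\end{maintheorem}

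Some comments are in order. The simplest instance of Theorem~\ref{main:nonrigid} is the family $\lambda ze^z$ with $|\lambda|>1$, studied by Fagella \cite{Fag}. Here the asymptotic value $0$ is a repelling fixed point, and $v=-\lambda/e$ is the only critical value. The set $\Bif$ is non-empty, because the attracting fixed point $-\log\lambda$ turns repelling as $\lambda$ passes through $e^2$. The phenomenon is not special to this family. Apart from exponential maps, \emph{every} post-singularly finite function with an asymptotic value and empty Fatou set is a limit of maps with non-trivial fibers (Corollary~\ref{cor:psf}). Moreover, polynomial-like renormalization plays no role, because the free orbit is unbounded.

The geometric mechanism is that a filament landing at an asymptotic value has preimages that tend to $\infty$ at both ends, so that nearby filaments fold back on themselves. In the dynamical plane of exponential maps, this was discovered by Devaney \cite{Dev} and developed in \cite{DJM,Rem07,FZ} to construct indecomposable continua and non-landing rays. We establish a form of this folding for arbitrary growth, using the invariant spiders of \cite{PPRS}. We then show that it occurs in parameter space near every bifurcation, and that it traps generic parameters.

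Our results have two limitations. The exponential family has no passive singular value, so the conjecture of \cite{RS} is neither proved nor disproved here. Also, Theorem~\ref{main:rigid} only excludes continua through generic parameters; it is not a full analogue of Yoccoz' theorem.

The sections are arranged as follows. Section~\ref{sec:background} collects the results that we quote. In Section~\ref{sec:motion}, we construct holomorphic motions near a post-singularly finite parameter, including for orbits that come arbitrarily close to the passive singular values. Section~\ref{sec:folding} contains the folding construction. In Section~\ref{sec:fibers}, we transfer it to parameter space and prove Theorem~\ref{main:nonrigid}. Theorem~\ref{main:rigid} is proved in Section~\ref{sec:rigid}.

\section{Background and conventions}\label{sec:background}

\begin{conv}
All entire functions are transcendental and have a finite set $S(f)$ of singular values. The post-singular set $P(f)$ is the closure of their forward orbits, and $f$ is \emph{psf} if $P(f)$ is finite. We write $f^n$ for iterates and $D_R$ for the disk of radius $R$ around $0$. Closures are taken in $\C$.
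\end{conv}

Two classical facts are used throughout; compare \cite[Section~2]{PPRS} and \cite{Mil}. First, let $U\subsetneq\C$ be a simply connected domain with $U\cap S(f)\subset\{b\}$. Then every component of $f^{-1}(U)$ is either a finite cover of $U$ with at most one branch point, or a universal cover of $U\sm\{b\}$.

Second, attracting and parabolic cycles attract a singular orbit, while Cremer points and boundary points of Siegel disks are non-isolated points of $P(f)$. Hence all cycles are repelling if each singular orbit escapes or lands on a repelling cycle.

\subsection{Slices}

A \emph{holomorphic motion} of a set $E\subset\C$ over a disk $\Delta\ni0$ is a family of injections $\chi_\lambda\colon E\to\C$ with $\chi_0=\mathrm{id}$ such that each \emph{track} $\lambda\mapsto\chi_\lambda(z)$ is holomorphic. By \cite{Slo}, it extends to a holomorphic motion of $\C$. Such a motion is jointly continuous, and uniformly quasiconformal over compact subsets of $\Delta$.

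A holomorphic family $(f_\lambda)$ over a connected Riemann surface is \emph{natural} \cite{EL} if near every parameter $\lambda_0$ it has the form
\[
f_\lambda=\varphi_\lambda\circ f_{\lambda_0}\circ\psi_\lambda^{-1},
\]
with holomorphic motions $\varphi,\psi$ of $\C$ based at $\lambda_0$. The map $(\lambda,z)\mapsto(\lambda,f_\lambda(z))$ is then a covering away from the graphs of the singular values. Consequently, every holomorphic motion $\chi$ of $\C$ that agrees with $\varphi$ on $S(f_{\lambda_0})$ has a \emph{lift}: a holomorphic motion $\chi'$ with $f_\lambda\circ\chi'_\lambda=\chi_\lambda\circ f_{\lambda_0}$.

\begin{Def}[Slice]\label{def:slice}
A \emph{slice} is a natural family with at least two singular values, given by holomorphic functions of $\lambda$. One of them, $v(\lambda)$, is called \emph{free}. Each of the others is \emph{passive}: it is mapped to a repelling periodic point, with number of steps and period bounded independently of $\lambda$.

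We write $Q(\lambda)$ for the union of the passive singular orbits, and set $\xi_n(\lambda):=f_\lambda^n(v(\lambda))$. The set $\Bif$ is the non-normality locus of $(\xi_n)$.
\end{Def}

Suppose that $c(\lambda)$ is a repelling periodic point and $\xi_n(\lambda_1)=c(\lambda_1)$. Linearization shows that
\begin{equation}\label{eq:active}
\lambda_1\in\Bif\quad\Longleftrightarrow\quad\xi_n\not\equiv c.
\end{equation}
We call $\lambda_0\in\Bif$ a \emph{base parameter} if $v(\lambda_0)$ lands on a repelling cycle, $v(\lambda_0)\notin Q(\lambda_0)$, and the cardinality of $Q(\lambda)$ is constant near $\lambda_0$.

\begin{Lem}[Density of base parameters]
Base parameters are dense in $\Bif$.
\end{Lem}
\begin{proof}
Given $\lambda_1\in\Bif$, choose two repelling cycles on which $v(\lambda_1)$ does not land, and follow them holomorphically. By Montel's theorem, $v$ lands on one of them for parameters arbitrarily close to $\lambda_1$. These parameters differ from $\lambda_1$, and they belong to $\Bif$ by \eqref{eq:active}. The other two conditions fail only on a discrete set.
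\end{proof}

It therefore suffices to prove both main theorems in a neighborhood of each base parameter.

\subsection{Filaments and spiders}

We recall the notation of \cite[Section~3]{PPRS}. Let $g$ be psf, and choose $R_0$ such that $D:=D_{R_0}$ contains $P(g)$ and $g(0)$. Let $\alpha$ be an arc from $\partial D$ to $\infty$ outside of $D$ with $g(\alpha)\subset\ol D$, and set $W_0:=\C\sm(\ol D\cup\alpha)$. The components of $g^{-1}(W_0)$ are the \emph{fundamental domains}, and an \emph{external address} $\ad s$ is a sequence of fundamental domains. It determines inverse branches $g_{\ad s}^{-n}\colon W_0\to\tau_n(\ad s)$. The \emph{filament} with address $\ad s$ consists of escaping points, and each of its points lies in $\tau_n(\ad s)$ for all large $n$.

For a constant address $\ad s=FFF\ldots$, there is an $R$ such that for all $n\geq2$,
\begin{equation}\label{eq:descent}
y\in\tau_n(\ad s)\ \text{ and }\ |g^{n-1}(y)|>R\quad\Longrightarrow\quad y\in\tau_{n-1}(\ad s).
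\end{equation}
This holds because all large points of $F$ lie in the unbounded component of $F\sm\ol D$.

\begin{Thm}[Invariant spiders; {\cite{BR}, \cite[Theorem~1 and Sections~4, 5, 7]{PPRS}}]\label{thm:spider}
Let $f$ be psf with only repelling cycles. There are an integer $m_0$ and (pre-)periodic filaments $G_b$ for $b\in P(f)$, called \emph{legs}, with the following properties.
\begin{enumerate}
\item Each $G_b$ is unbounded and connected, with $\ol{G_b}=G_b\cup\{b\}$. These closures are disjoint, and the complement of any union of them is a simply connected domain.
\item If $m$ is a multiple of $m_0$, then $g:=f^m$ fixes all periodic points in $P(f)$, and $g(G_b)=G_{g(b)}$ for all $b$.
\end{enumerate}
\end{Thm}

If $f$ has finite order, then its (pre-)periodic filaments are curves, called \emph{rays}. In this case, the tracts of $f$ over $\infty$ have \emph{bounded slope}: in each of them, a continuous argument is $O(\log|z|)$, and there are only finitely many of them; see \cite[Section~5]{RRRS}.

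\subsection{Dynamics near infinity}

Suppose that $S(f)\cup\{f(0)\}\subset D_{R_0}$, and equip $\C\sm\ol{D_{R_0}}$ with its hyperbolic metric. By \cite[Lemma~1]{EL},
\begin{equation}\label{eq:EL}
\text{a path of hyperbolic length $l$ lifts to paths with }\int\frac{|dz|}{|z|}\leq4\pi l.
\end{equation}
In particular, lifts that lie sufficiently close to $\infty$ have hyperbolic length at most $l/2$.

\begin{Lem}[Hyperbolic contraction]\label{lem:contraction}
Let $f$ be psf with $|P(f)|\geq2$, and set $X:=\C\sm P(f)$. Lifting by $f$ does not increase hyperbolic length in $X$. For every neighborhood of $P(f)$, there is a $\theta<1$ such that lifts outside of this neighborhood are shorter by the factor $\theta$.
\end{Lem}
\begin{proof}
The map $f\colon f^{-1}(X)\to X$ is a covering, and $f^{-1}(X)\subsetneq X$. By Pick's theorem, it suffices to show that all large points are at bounded distance from $X\sm f^{-1}(X)$. If this were false, $f$ would omit $P(f)$ on annuli $r/2<|z|<2r$ with $r$ arbitrarily large. Since $f$ is bounded on a curve to $\infty$, Schottky's theorem would bound $f$ uniformly on the circles $|z|=r$. This is impossible.
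\end{proof}

\begin{Thm}[Conjugacy near infinity; {\cite[Section~3]{Rem09}}]\label{thm:rempe}
Let $(f_\lambda)$ be a natural family with $f_0=f$. For $R$ large and $\Delta$ small, the set
\[
J_R:=\{z\colon|f^n(z)|\geq R\text{ for all }n\geq0\}
\]
has a holomorphic motion over $\Delta$ that conjugates $f$ to $f_\lambda$.
\end{Thm}

\section{Holomorphic motions near a base parameter}\label{sec:motion}

From now on, we fix a base parameter and a coordinate in which it is $\lambda=0$. We write $f:=f_0$, $P:=P(f)$, $Q:=Q(0)$, and $X:=\C\sm P$, with hyperbolic distance $d_X$. The parameter disk around $0$ will be shrunk finitely many times.

\begin{Lem}[Adapted motions]\label{lem:adapted}
We can write $f_\lambda=\varphi_\lambda\circ f\circ\psi_\lambda^{-1}$ in such a way that $\varphi_\lambda(Q)=Q(\lambda)$, and $\varphi_\lambda=\psi_\lambda$ on a fixed neighborhood of $Q$.
\end{Lem}
\begin{proof}
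Choose one point on each cycle in $Q$, and let $\rho_\lambda$ be its multiplier. In linearizing coordinates, the holomorphic motion
\[
w\mapsto w|w|^{t(\lambda)},\qquad t(\lambda):=\frac{\log(\rho_\lambda/\rho_0)}{\log|\rho_0|},
\]
conjugates the return maps. Lift it successively to neighborhoods of the other points of $Q$. This is possible because the local degrees along $Q(\lambda)$ are constant: the family is natural, and every singular value in $Q$ is passive. Add the track $v(\lambda)$, extend to a motion $\varphi$ of $\C$, and let $\psi$ be its lift.
\end{proof}

\begin{Def}[Short tracks]
A \emph{track over} $z\in X$ is a holomorphic function $u$ of $\lambda$ with $u(0)=z$. Put $\hat u(\lambda):=\varphi_\lambda^{-1}(u(\lambda))$. The track has \emph{size at most $\eps$} if $\hat u$ takes values in $X$, and its lift to the universal cover of $X$ stays within distance $\eps$ of its initial point. A track of size at most $1$ is \emph{short}.
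\end{Def}

Short tracks avoid the singular values of $f_\lambda$, so they can be lifted by $f_\lambda$.

\begin{Lem}[Lifts of short tracks]\label{lem:short}
Let $N$ be a neighborhood of $P\sm Q$.
\begin{enumerate}
\item Let $\chi$ be a holomorphic motion of $\C$ that agrees with $\varphi$ on $Q$, and let $\eps>0$. Over a sufficiently small disk, all tracks of $\chi$ over $X\sm N$ have size at most $\eps$.
\item Over every sufficiently small disk, the following holds. If $z\notin N$ and $w$ is a short track over $f(z)\in X$, then the track $u$ over $z$ with $f_\lambda(u(\lambda))=w(\lambda)$ is short.
\end{enumerate}
\end{Lem}
\begin{proof}
On compact subsets of $X$, the first claim follows from continuity. It remains to consider points $z$ near a puncture $b\in Q\cup\{\infty\}$. Complete $b$ to a triple of distinct points that includes $\infty$. When $z$ and this triple are moved by $\chi$, their cross ratio is a holomorphic function of $\lambda$ that omits $0,1,\infty$. By the Schwarz lemma, it moves a distance $O(|\lambda|)$ in the universal cover of $\C\sm\{0,1\}$, uniformly in $z$. The same is true for $\varphi$, and near $b$ the metrics involved are comparable. The claim for $\varphi_\lambda^{-1}\circ\chi_\lambda$ follows.

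For the second claim, let $y$ be the lift of $\hat w$ by $f$ with $y(0)=z$. Then
\[
\hat u(\lambda)=\varphi_\lambda^{-1}\circ\psi_\lambda(y(\lambda)).
\]
By Lemma~\ref{lem:contraction}, $y$ moves a distance at most $1$ in the universal cover. If $z$ is in a sufficiently small fixed neighborhood of $Q$, then $y$ stays in the region where $\varphi_\lambda=\psi_\lambda$. Hence $\hat u=y$, and we are done.

Otherwise, the unit ball around $z$ avoids a fixed neighborhood of $P$, so $y$ moves a distance at most $\theta<1$. By the first claim, applied to $\psi$ with $\eps=1-\theta$ and a smaller neighborhood in place of $N$, the isotopy $\varphi_\lambda^{-1}\circ\psi_\lambda$ adds at most $1-\theta$.
\end{proof}

Let $N$ be a bounded neighborhood of $P\sm Q$, and let $\Pi\subset X\sm N$ be a repelling cycle or the empty set. Denote by $Z$ the set of points whose orbits avoid $N$ and either escape or land on $\Pi$.

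\begin{Pro}[A dynamical motion]\label{pro:motion}
Over a small disk $\Delta'$, there is a holomorphic motion $\chi$ of $\C$ such that:
\begin{enumerate}
\item $\chi=\varphi$ on $P$;
\item $f_\lambda\circ\chi_\lambda=\chi_\lambda\circ f$ on $Z\cup Q$;
\item all tracks of $\chi$ over $X\sm N$ are short.
\end{enumerate}
\end{Pro}
\begin{proof}
Combine the motion from Theorem~\ref{thm:rempe} with the motions of $\Pi$ and $Q$. By Lemma~\ref{lem:short}(1), the tracks over $J_R\cup\Pi$ are short over a small disk. Every point of $Z$ is eventually mapped into $J_R\cup\Pi$, so Lemma~\ref{lem:short}(2) provides it with a short track, compatibly with the dynamics.

If two of these tracks meet, then their images under a high iterate coincide. By uniqueness of lifts, the tracks themselves coincide. Short tracks also avoid $\varphi_\lambda(P)$, so we have a holomorphic motion of $Z\cup P$. Extend it to $\C$, and apply Lemma~\ref{lem:short}(1) once more.
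\end{proof}

We take $\Delta'$ so small that Lemma~\ref{lem:short}(2) applies and $\Pi$ stays repelling. Fix a smaller disk $\Delta\Subset\Delta'$ around $0$, and define continuous maps
\[
\Phi_n\colon\ol\Delta\to\C,\qquad\Phi_n(\lambda):=\chi_\lambda^{-1}(\xi_n(\lambda)).
\]
For $z\in X$, the holomorphic function $\xi_n(\lambda)-\chi_\lambda(z)$ does not vanish at $\lambda=0$. Hence, by Hurwitz' theorem, $\Phi_n$ is an open map on $\Delta\cap\Phi_n^{-1}(X)$.

\begin{Lem}[Hitting a track]\label{lem:hitting}
Let $x\in Z$ and $m\geq1$, and let $O\subset\Delta$ be an open set that meets $\Bif$. Then $x\in\Phi_n(O)$ for some multiple $n$ of $m$.
\end{Lem}
\begin{proof}
Every point of $X$ has infinitely many preimages, and only finitely many of them lie in $N$. Hence for $j=1,\ldots,m$, we can choose two points in $Z\cap f^{-j}(x)$. If the claim fails, then on $O$ all functions $\xi_{km-j}$ omit the two corresponding tracks. By Montel's theorem, $(\xi_n)$ is then normal on $O$, a contradiction.
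\end{proof}

\section{Folding along a filament}\label{sec:folding}

This section concerns only the map $f$. We assume that $a\in Q$ is an asymptotic value. Choose a multiple $m$ of $m_0$ so large that $f^{m-1}(a)$ is periodic, and translate coordinates so that this point is $0$. Put $g:=f^m$ and $G:=G_0$. Then $g(0)=0$ and $g(G)=G$, so $G$ has a constant address $\ad s$ with respect to $g$.

Let $\Omega$ be the complement of the closures of all other legs, and let $W:=\Omega\sm\ol G$. Both are simply connected domains, and $\Omega\cap P=\{0\}$.

\subsection{The fixed leg}

\begin{Lem}[Dynamics on the fixed leg]\label{lem:leg}
There is a branch $\kappa\colon\Omega\to\Omega$ of $g^{-1}$ with $\kappa(G)=G$ and $\kappa(W)\subset W$ whose iterates tend to $0$ locally uniformly. We have $g^k\to\infty$ uniformly on compact subsets of $G$. Every sufficiently large $z\in G$ lies in $W_0$ and satisfies $\kappa^k(z)=g_{\ad s}^{-k}(z)$ for all $k\geq1$.
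\end{Lem}
\begin{proof}
Since $g'(0)\neq0$, the component of $g^{-1}(\Omega)$ that contains $0$ maps conformally onto $\Omega$. Let $\kappa$ be the inverse. This component contains the connected set $\ol G$, so $\kappa(G)=G$. The spider is forward invariant, so $\kappa(W)\subset W$. Thus $\kappa$ is a self-map of $\Omega$ with an attracting fixed point at $0$, and its iterates converge to $0$.

For every $R$, the images of the compact set $\ol G\cap\ol{D_R}$ under the iterates of $\kappa$ are uniformly bounded and shrink to $0$. This proves uniform escape. It also shows that the entire orbit of $z\in G$ stays outside of $\ol{D_R}$ if $z$ is large enough. For such $z$, the point $\kappa^k(z)$ lies in $\tau_n(\ad s)$ for some $n>k$. Applying \eqref{eq:descent} repeatedly, we find that it lies in $\tau_k(\ad s)$.
\end{proof}

The filament $G$ need not contain any curves. The next lemma controls how its complement winds around $0$.

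\begin{Lem}[Two logarithms]\label{lem:logs}
There is an arc $c$ from $0$ to $\infty$ that avoids $G$ and coincides with $\alpha$ near $\infty$. There are branches of the logarithm, $L$ on $\C\sm\ol G$ and $L_c$ on $\C\sm c$, such that $|L-L_c|\leq2\pi$ wherever both are defined. In particular, $L$ is bounded on every set that stays away from $0$ and $\infty$.
\end{Lem}
\begin{proof}
Join a point $w\in W$ to $\kappa(w)$ by a path in $W$. The images of this path under the iterates of $\kappa$ form a path to $0$. By Lemma~\ref{lem:leg}, a tail of $\alpha$ avoids $G$. Connect the path to this tail within $\C\sm\ol G$, and extract an arc $c$.

Let $L$ be any branch on the simply connected domain $\C\sm\ol G$. The lifts of $c\sm\{0\}$ under $\exp$ cut the plane into strips. The image of $L$ is connected, contains one of these lifts, and meets no other. Hence it is covered by this lift and the two adjacent strips. Let $L_c$ be the branch onto one of these two strips.
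\end{proof}

Near $\infty$, the function $L_c$ agrees with a branch of the logarithm on $W_0$. Therefore, there are holomorphic maps $\Psi_k$ on the half-plane $\Re\zeta>\log R_0$ such that $g^k\circ\Psi_k=\exp$, and such that $\Psi_k(L_c(z))=\kappa^k(z)$ for all sufficiently large $z\in G$, independently of $k$.

\begin{Lem}[Shadowing the leg]\label{lem:shadow}
There are constants $R_1>e$ and $C_1$ with the following property. For every $z\notin G$ with $|z|>R_1$, there is a point $z'\in G$ with $|z'|=|z|$ such that
\[
d_X\bigl(f^j(\Psi_k(L(z))),\,f^j(\kappa^k(z'))\bigr)\leq\frac{C_1}{\log|z|}\qquad(k\geq1,\ 0\leq j\leq mk).
\]
\end{Lem}
\begin{proof}
Follow the circle around $0$ from $z$ to the first point $z'\in G$. Along this arc, $L$ changes by at most $2\pi$. Close to $z'$, it differs from $L_c$ by at most $2\pi$. Thus $L(z)$ and $L_c(z')$ are joined by a vertical segment of length at most $4\pi$. The image of this segment under $\exp$ has length $O(1/\log|z|)$ in $X$, and lifting does not increase length.
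\end{proof}

\subsection{The fold}

Take a curve to $\infty$ along which $f\to a$, and let $V$ be the component of $g^{-1}(\Omega)$ that contains its end. Then $g\colon V\to\Omega\sm\{0\}$ is a universal covering. Hence there is a conformal map $\Sigma\colon\exp^{-1}(\Omega)\to V$ with $g\circ\Sigma=\exp$. As $\Re\zeta\to-\infty$, we have
\begin{equation}\label{eq:tract}
\Sigma(\zeta)\to\infty\qquad\text{and}\qquad f^j(\Sigma(\zeta))\to f^{j-1}(a)\in Q\quad(1\leq j\leq m).
\end{equation}
We obtain two branches of $g^{-1}$, namely
\[
\sigma:=\Sigma\circ L\ \text{ on }W,\qquad\sigma_c:=\Sigma\circ L_c\ \text{ on }\Omega\sm c.
\]
Both tend to $\infty$ as their argument tends to $0$ or to $\infty$. The set $\Gamma:=\sigma_c(G)$ is the folded filament: both of its ends are at $\infty$.

The forward orbit of $\Gamma$ consists of the points $f^j(\sigma_c(z))$ and $f^j(\kappa(z))$ with $z\in G$ and $0\leq j<m$. They escape, and as $z\to0$ or $z\to\infty$ they can only tend to $Q\cup\{\infty\}$. Hence the closure of this orbit avoids $P\sm Q$.

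Fix a disk $B$ around $0$ with $\ol B\subset\Omega$, as well as a repelling periodic point $w_0\in W$. The following result says that $\Gamma$ is accompanied by long, thin channels that are mapped entirely into $B$.

\begin{Pro}[Folding]\label{pro:folding}
There are a point $x\in\Gamma$, a subsequence $(w_i)$ of $(\kappa^i(w_0))$, integers $k_i\to\infty$, and a bounded neighborhood $N$ of $P\sm Q$ that avoids $\ol B$ and the orbits of $\Gamma$ and of all $w_i$, such that the following holds.

For every $R>0$ and all sufficiently large $i$, there are a domain $Y_i$ with $w_i\in Y_i\subset B\sm\ol G$ and a continuous branch $\Theta_i$ of $g^{-k_i}$ on $Y_i':=\ol{Y_i}\sm\ol G$ such that:
\begin{enumerate}
\item $\Theta_i(w_i)\to x$, and the sets $\ol{Y_i}$ shrink to $0$;
\item $|\Theta_i|>R$ on $\partial Y_i\sm\ol G$;
\item the sets $\Theta_i(Y_i')$ are uniformly bounded and accumulate only on $\Gamma$ as $i\to\infty$;
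\item $f^j(\Theta_i(w))\in X\sm N$ for all $w\in Y_i'$ and $0\leq j\leq mk_i$.
\end{enumerate}
\end{Pro}
\begin{proof}
Let $B_1:=\{w\in B\sm\ol G\colon|\sigma(w)|>R_1\}$. For $w\in B_1$, we have $\sigma(w)\notin\ol G$ because $g(\sigma(w))=w$. Hence $T_l:=\Psi_l\circ L\circ\sigma$ is a branch of $g^{-l-1}$ on $B_1$. Let $w^*\in G$ be the point that Lemma~\ref{lem:shadow} assigns to $\sigma(w)$. Then $|w^*|=|\sigma(w)|$ and
\begin{equation}\label{eq:shadow}
d_X\bigl(f^j(T_l(w)),\,f^j(\kappa^l(w^*))\bigr)\leq\frac{C_1}{\log|\sigma(w)|}\qquad(0\leq j\leq ml).
\end{equation}

The points $w_i:=\kappa^i(w_0)$ tend to $0$ in $W$. Thus $w_i\in B_1$ for large $i$, and $w_i^*\to\infty$. Let $l_i$ be minimal with $\kappa^{l_i}(w_i^*)\in B$. Then $l_i\to\infty$, and these points avoid the neighborhood $\kappa(B)$ of $0$. After passing to a subsequence, they converge to a point $x'\in G$. By \eqref{eq:shadow}, $T_{l_i}(w_i)\to x'$ as well. Set $x:=\sigma_c(x')$ and $k_i:=l_i+2$.

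Given $R$, choose $r$ so small that $r<|x'|<1/r$, and that $|\sigma_c(z)|>R$ whenever $|z|\in\{r,1/r\}$. Let $Y_i$ be the component of
\[
\{w\in B_1\colon r<|T_{l_i}(w)|<1/r\}
\]
that contains $w_i$.

Suppose that $w\in B_1$ and $r\leq|T_{l_i}(w)|\leq1/r$. By \eqref{eq:shadow}, the point $\kappa^{l_i}(w^*)$ lies in a compact set $G'\subset G$ that depends only on $r$. Therefore,
\[
|\sigma(w)|=|w^*|\geq\min_{G'}|g^{l_i}|\longrightarrow\infty\qquad(i\to\infty).
\]
This has two consequences.

First, $\sigma$ is bounded on $B\sm\ol G$ outside of any neighborhood of $0$, by Lemma~\ref{lem:logs}. Hence the sets $\ol{Y_i}$ shrink to $0$, and $Y_i'\subset B_1$ for large $i$. In particular, $|T_{l_i}|\in\{r,1/r\}$ on $\partial Y_i\sm\ol G$.

Second, the right hand side of \eqref{eq:shadow} tends to $0$ uniformly on $Y_i'$. Hence $T_{l_i}(Y_i')$ lies in arbitrarily small neighborhoods of the compact set $G'\subset\Omega\sm c$. We may thus define $\Theta_i:=\sigma_c\circ T_{l_i}$ on $Y_i'$, and (1)--(3) follow.

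It remains to choose $N$. Until it reaches $\sigma(w)$, the orbit of $\Theta_i(w)$ stays within $d_X$-distance $o(1)$ of the orbit of $\Gamma$. Its next $m$ points tend to $Q$, by \eqref{eq:tract}. Finally, the orbits of the $w_i$ avoid $P$ and accumulate only on $Q$. So we can take any sufficiently small neighborhood $N$ of $P\sm Q$ that has $d_X$-distance at least $1$ from the orbit of $\Gamma$. This choice does not depend on $R$.
\end{proof}

\section{Non-trivial fibers}\label{sec:fibers}

We keep the notation of Section~\ref{sec:folding}. Apply Proposition~\ref{pro:motion} with the neighborhood $N$ just found, and with $\Pi$ the cycle of $w_0$. Then $Z$ contains $\Gamma$, $G$, and all $w_i$. Define
\[
\Esc:=\{\lambda\in\ol\Delta\colon\Phi_n(\lambda)\in G\text{ for some }n\}.
\]
For $\lambda\in\Esc$, the free singular value escapes. Thus $P(f_\lambda)$ is discrete, and all cycles are repelling.

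\subsection{Parameter pieces}

\begin{Def}[Pieces]
Let $n$ be a multiple of $m$. A \emph{piece of depth $n$} is a component of $\Delta\sm\Phi_n^{-1}(\ol G)$. A piece $\mathcal U$ of depth $n$ is \emph{folded} if $\Phi_n(\mathcal U)\subset B$.
\end{Def}

If $\Phi_n(\lambda)\in\ol G$, then $\Phi_{n+m}(\lambda)\in\ol G$. Hence the pieces that contain a given parameter are nested.

\begin{Lem}[Folded pieces are long]\label{lem:long}
The closure of every folded piece meets $\partial\Delta$.
\end{Lem}
\begin{proof}
Otherwise, $\Phi_n(\partial\mathcal U)\subset\ol G$. The open set $\Phi_n(\mathcal U)$ is then also relatively closed in the domain $\C\sm\ol G$, so it equals this domain. This contradicts $\Phi_n(\mathcal U)\subset B$.
\end{proof}

\begin{Pro}[Folded pieces are dense]\label{pro:dense}
Let $\mathcal A\subset\ol\Delta\sm\Esc$ be compact, and let $O\subset\Delta$ be an open set that meets $\Bif$. Then there are folded pieces of arbitrarily large depth that meet $O\cap\Bif$ and whose closures avoid $\mathcal A$.
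\end{Pro}
\begin{proof}
By Lemma~\ref{lem:hitting}, there are a multiple $n_0$ of $m$ and a parameter $\lambda_*\in O$ with $\Phi_{n_0}(\lambda_*)=x$. Choose $R$ so large that no short track over a point of modulus greater than $R$ meets the compact set $\xi_{n_0}(\ol\Delta)$ for $\lambda\in\ol\Delta$. Apply Proposition~\ref{pro:folding} with this $R$, and set $n_i:=n_0+mk_i$.

Since $\Phi_{n_0}$ is open near $\lambda_*$, for large $i$ there is a $\lambda_i\in O$ with $\Phi_{n_0}(\lambda_i)=\Theta_i(w_i)$. This point belongs to $Z$, so $\Phi_{n_i}(\lambda_i)=w_i$. At $\lambda_i$, the free singular value lands on the continuation of $\Pi$, while at $\lambda=0$ it does not. Hence $\lambda_i\in\Bif$ by \eqref{eq:active}. Let $\mathcal U_i$ be the piece of depth $n_i$ that contains $\lambda_i$.

For $w\in Y_i'$, lift the track $\lambda\mapsto\chi_\lambda(w)$ along the orbit of $\Theta_i(w)$. By Proposition~\ref{pro:folding}(4) and Lemma~\ref{lem:short}(2), we obtain a short track $u_w$ over $\Theta_i(w)$. It depends continuously on $w$ and satisfies $f_\lambda^{mk_i}(u_w(\lambda))=\chi_\lambda(w)$. We claim that for all $\lambda\in\mathcal U_i$,
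\begin{equation}\label{eq:claim}
w:=\Phi_{n_i}(\lambda)\in Y_i\qquad\text{and}\qquad\xi_{n_0}(\lambda)=u_w(\lambda).
\end{equation}

This is true at $\lambda_i$. Move $\lambda$ along a path in $\mathcal U_i$ that starts at $\lambda_i$; then $w$ stays outside of $\ol G$. As long as $w\in Y_i'$, both $\xi_{n_0}(\lambda)$ and $u_w(\lambda)$ are continuous lifts of $\chi_\lambda(w)$ under $f_\lambda^{mk_i}$. The second of them avoids critical points, so they remain equal. If $w$ ever reached $\partial Y_i$, we would have $|\Theta_i(w)|>R$ and $u_w(\lambda)=\xi_{n_0}(\lambda)$, contrary to the choice of $R$. This proves \eqref{eq:claim}, so $\mathcal U_i$ is folded.

It remains to show that the $\mathcal U_i$ accumulate only on $\Esc$. Suppose that $\mu_i\in\mathcal U_i$ and $\mu_i\to\mu$ along a subsequence, and put $y_i:=\Phi_{n_i}(\mu_i)$. By Proposition~\ref{pro:folding}(3), we may assume that $\Theta_i(y_i)\to\zeta\in\Gamma$. The functions
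\[
\lambda\mapsto u_{y_i}(\lambda)-\chi_\lambda(\zeta)
\]
are locally uniformly bounded on $\Delta'$, and they tend to $0$ at $\lambda=0$. They have no zeros, because $f_\lambda^{mk_i}$ sends the second term into $\chi_\lambda(G)$, but not the first. By Hurwitz' theorem, they tend to $0$ uniformly on $\ol\Delta$. Now \eqref{eq:claim} gives $\Phi_{n_0}(\mu)=\zeta$. Hence $\Phi_{n_0+m}(\mu)\in G$ and $\mu\in\Esc$.
\end{proof}

\subsection{Landing of periodic rays}

In this subsection, $f$ has finite order. A periodic ray of $f$ is a curve $\gamma\colon\R\to\C$ with $f^k(\gamma(t))=\gamma(t+1)$ for some $k\geq1$, and with $\gamma(t)\to\infty$ as $t\to+\infty$. For large $t$ it lies in $Z$. Thus $\chi_\lambda\circ\gamma$ is the tail of the periodic ray of $f_\lambda$ that has the same address.

Let $\mathcal L_\gamma\subset\Delta'$ be the set of parameters for which this tail extends to a curve on all of $\R$ that satisfies the same functional equation, contains no critical point of $f_\lambda^k$, and converges to a repelling periodic point as $t\to-\infty$.

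\begin{Lem}[Stable landing]\label{lem:landing}
The set $\mathcal L_\gamma$ is open and contains $\Esc$. Locally on $\mathcal L_\gamma$, the landing point is the analytic continuation of a repelling periodic point.
\end{Lem}
\begin{proof}
Let $\lambda\in\mathcal L_\gamma$. Finitely many univalent pull-backs of the tail bring a fundamental arc of the ray into a linearizing neighborhood of the landing point. This persists under perturbation, and the local inverse branch at the periodic point produces the rest of the ray. This proves openness and the last claim.

Now let $\lambda\in\Esc$. If $\gamma$ belongs to the cycle of $G$, then its closure is moved by $\chi$, and we are done. Otherwise, we use the standard contraction argument; compare \cite[Appendix~B]{Rem08}. Every escaping point of $P(f_\lambda)$ is eventually mapped into $\chi_\lambda(G)$. Hence the pull-backs of the tail never meet $P(f_\lambda)$, and they define a curve $\gamma_\lambda$ on $\R$.

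The arcs $\gamma_\lambda([-j-1,-j])$ have non-increasing hyperbolic lengths in $\C\sm P(f_\lambda)$. If they accumulate at a point of this domain, then their lengths tend to $0$, by strict contraction. If they accumulate at one of the isolated points of $P(f_\lambda)$, then their Euclidean diameters tend to $0$ along the corresponding subsequence. In both cases, the accumulation point is fixed by $f_\lambda^k$.

The accumulation set in the sphere is connected, so $\gamma_\lambda$ converges to a periodic point or to $\infty$. In the latter case, the hyperbolic lengths of the arcs in the complement of a large disk would decay geometrically by \eqref{eq:EL}. This is impossible for a curve that tends to $\infty$. Finally, all cycles of $f_\lambda$ are repelling.
\end{proof}

\subsection{Proof of the first main result}

\begin{proof}[Proof of Theorem~\ref{main:nonrigid}]
For $k\geq1$, let $\mathcal A_k$ be the set of $\lambda\in\ol\Delta$ that satisfy at least one of the following conditions:
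\begin{itemize}
\item $f_\lambda$ has a non-repelling periodic point of period at most $k$ in $\ol{D_k}$;
\item $|\xi_n(\lambda)|\leq k$ for all $n$;
\item the distance from $\lambda$ to $\Esc$ is at least $1/k$;
\item $f$ has finite order, and $\lambda\notin\mathcal L_\gamma$ for one of the first $k$ rays in an enumeration of the periodic rays of $f$.
\end{itemize}
These sets are compact, increasing, and disjoint from $\Esc$.

Let $\mathcal O_k$ be the union of all folded pieces of depth at least $k$ whose closures avoid $\mathcal A_k$. This set is open, and by Proposition~\ref{pro:dense} it contains a dense subset of $\Bif\cap\Delta$. Hence $\Bif\cap\bigcap_k\mathcal O_k$ is residual in $\Bif\cap\Delta$.

A parameter in this intersection lies in a nested sequence of folded pieces, with depths $n_k\to\infty$, such that the closure of the $k$-th piece avoids $\mathcal A_k$. Let $K$ be the intersection of these closures. It is a continuum that contains our parameter. By Lemma~\ref{lem:long} it meets $\partial\Delta$, so it is non-degenerate.

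For $\lambda\in K$, we have $\xi_{n_k}(\lambda)\in\chi_\lambda(\ol B)$ for all $k$, so $v$ does not escape. Since $K$ avoids all $\mathcal A_k$, the orbit of $v$ is unbounded and all cycles are repelling. Thus $K\subset\Rep$, and (1) holds.

We also have $K\subset\ol\Esc$. If $(\xi_n)$ were normal on a disk around a point of $K$, then it would tend to $\infty$ at some point of this disk, and hence on the whole disk. Therefore, $K\subset\Bif$.

For (2), consider the holomorphic functions $\eta_n:=(\xi_n-v)/(a-v)$, where $a=a(\lambda)$ is the passive asymptotic value. One of them is non-constant, since otherwise $(\xi_n)$ would be normal. An affine conjugacy between two maps in $K$ preserves the free singular value and permutes the passive ones. Hence this $\eta_n$ takes only finitely many values on each conjugacy class within $K$, and (2) follows by compactness.

For (3), note that $K\subset\mathcal L_\gamma$ for all $\gamma$, so all periodic rays land. The continuations of two repelling periodic points are locally either equal or distinct. By Lemma~\ref{lem:landing}, the set of $\lambda\in K$ for which two given rays land together is therefore open and closed in $K$.
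\end{proof}

\begin{Cor}[Non-trivial fibers near psf maps]\label{cor:psf}
Let $h$ be a psf entire function with empty Fatou set, a finite asymptotic value, and at least two singular values. Then $h$ lies in the bifurcation locus of a slice to which Theorem~\ref{main:nonrigid} applies. In particular, $h$ is a locally uniform limit of maps with non-trivial fibers.
\end{Cor}
\begin{proof}
Let $q:=|S(h)|$. As in \cite[Section~3]{EL}, embed $h$ in a natural family $h_t=\varphi_t\circ h\circ\psi_t^{-1}$, parametrized locally by the vector $t\in\C^q$ of singular values. Normalize $\psi_t$ so that it fixes two points of $h^{-1}(S(h))$. An affine conjugacy from $h_t$ to a given map must send these two points to preimages of singular values. Hence each conjugacy class contains $h_t$ for only countably many $t$.

Choose a singular value $v$ other than a given asymptotic value. Require the remaining $q-1$ singular values to keep their preperiodicity relations. The solution set has dimension at least $1$, so it contains a non-constant holomorphic disk through $h$. A small such disk is a slice.

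If $h\notin\Bif$, then $v$ remains preperiodic as well, by \eqref{eq:active}. On a subdisk over which the post-singular points do not collide, all maps are then Thurston equivalent. Thurston equivalent psf entire functions are affinely conjugate \cite{MPR,vS}, which contradicts countability.
\end{proof}

\section{Slices without asymptotic values}\label{sec:rigid}

We now assume that $f$ has finite order, no finite asymptotic values, and local degrees at most $d$. Let $\mathcal S$ be the union of the closures of the legs at the passive singular values. These legs are rays. Choose $N$ disjoint from the forward orbit of $\mathcal S$, and let $\chi$ be given by Proposition~\ref{pro:motion} with $\Pi=\emptyset$. Every point of $\chi_\lambda(\mathcal S)$ escapes or is (pre-)periodic. Hence
\begin{equation}\label{eq:avoid}
\Phi_n(\lambda)\notin\mathcal S\qquad\text{for all }\lambda\in\Rep\cap\ol\Delta\text{ and all }n.
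\end{equation}
We write $\ell(z):=\log\log\max(|z|,e)$. The oscillation of a function on a set $A$ is denoted by $\osc_A$.

\begin{Lem}[Stretching]\label{lem:stretch}
There is a constant $C$ such that every connected set $A$ with $f(A)\cap\mathcal S=\emptyset$ satisfies
\[
\osc_Ae^{\ell}\leq C\,(1+\osc_{f(A)}\ell).
\]
\end{Lem}
\begin{proof}
The set $A$ lies in a component $U$ of $f^{-1}(\C\sm\mathcal S)$. This component covers $\C\sm\mathcal S$ with degree at most $d$, branched only over $v$. Choose $R_0$ as in \eqref{eq:EL}, and a Jordan domain $B_0\supset\ol{D_{2R_0}}$ whose boundary meets each leg in $\mathcal S$ exactly once. We call $U\cap f^{-1}(\ol{B_0})$ the \emph{core} of $U$, and the components of its complement in $U$ the \emph{arms}.

The oscillation of $e^\ell$ on the core is bounded independently of $U$. To see this, divide $\ol{B_0}\sm\mathcal S$ into finitely many connected sets, each contained in a disk whose double contains at most one singular value. The core is connected, and it is covered by boundedly many preimage components of these disks. Each such component lies in a simply connected preimage of the doubled disk, and is separated from the boundary of the latter by an annulus of modulus at least $(\log2)/(2\pi d)$. With finitely many bounded exceptions, this larger domain omits $0$. By Koebe's theorem, $\log|z|$ then has bounded oscillation on the component.

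Each arm maps conformally onto a component of $\C\sm(\ol{B_0}\cup\mathcal S)$. By bounded slope, a continuous argument on such a component is $O(\log|w|)$. Hence two of its points $w,w'$ have hyperbolic distance at most $C+|\ell(w)-\ell(w')|$ in the universal cover of $\C\sm\ol{D_{R_0}}$. By \eqref{eq:EL}, points $z,z'$ in the closure of one arm satisfy
\[
\bigl|\log|z|-\log|z'|\bigr|\leq C\,\bigl(1+|\ell(f(z))-\ell(f(z'))|\bigr).
\]

If $A$ avoids the core, then it lies in one arm, and we are done. Otherwise, $\ell\leq C+\osc_{f(A)}\ell$ on $f(A)$. The claim follows because the closure of every arm meets the core.
\end{proof}

\begin{Lem}[Bounded oscillation]\label{lem:osc}
There is a constant $M$ such that $\osc_K\ell(\xi_n)\leq M$ for every continuum $K\subset\Rep\cap\ol\Delta$ and every $n$.
\end{Lem}
\begin{proof}
Let $\chi'$ be the lift of $\chi$, and put $\Phi_n'(\lambda):=(\chi'_\lambda)^{-1}(\xi_n(\lambda))$. Then $f\circ\Phi_n'=\Phi_{n+1}$. Both motions are uniformly quasiconformal over $\ol\Delta$, so they change $\ell$ by a bounded amount.

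By \eqref{eq:avoid}, we may apply Lemma~\ref{lem:stretch} to $A=\Phi_n'(K)$. With $\omega:=\osc_K\ell(\xi_n)$, we obtain
\[
\osc_K\ell(\xi_{n+1})\geq e^{\omega}/C'-C'
\]
for a constant $C'$. Choose $M>0$ so that the right hand side exceeds $4\omega$ whenever $\omega\geq M$.

Suppose that $\omega\geq M$. By boundary bumping, $K$ has a subcontinuum on which $\ell(\xi_{n+1})$ ranges over the upper half of its range on $K$. On this subcontinuum, both the minimum and the oscillation of $\ell(\xi_{n+1})$ are at least $2\omega$. Repeating this, we obtain nested continua, and any common point of them satisfies $\ell(\xi_{n+j})\geq2^jM$ for all $j\geq1$. This contradicts $K\subset\Rep$.
\end{proof}

\begin{Lem}[Escaping parameters]\label{lem:point}
Let $\lambda_1\in\Delta$ satisfy $x:=\Phi_{n_0}(\lambda_1)\in Z$. If $K\subset\ol\Delta$ is a continuum that contains $\lambda_1$, and if $\osc_K\ell(\xi_n)$ is bounded in $n$, then $K=\{\lambda_1\}$. Moreover, $\lambda_1\in\Bif$.
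\end{Lem}
\begin{proof}
The points $z_n(\lambda):=\chi_\lambda(f^{n-n_0}(x))$ form an orbit of $f_\lambda$, which agrees with $(\xi_n(\lambda))$ for $\lambda=\lambda_1$. On $K$, both orbits tend to $\infty$ uniformly, and $\ell(z_n)-\ell(\xi_n)$ is bounded. From some time $n_1$ on, they therefore have external addresses, and each entry of these addresses is locally constant in $\lambda\in K$. The two addresses agree at $\lambda_1$, so they agree on all of $K$.

Fix $\lambda\in K$. For $n\geq n_1$, the points $\xi_n(\lambda)$ and $z_n(\lambda)$ lie in the same tract, which determines a homotopy class of paths between them. Since the addresses agree, these classes are lifts of one another. By bounded slope, their hyperbolic lengths in the complement of a large disk are bounded. By \eqref{eq:EL}, each lift at least halves the length, provided that $n_1$ was chosen large enough. Hence $\xi_{n_1}(\lambda)=z_{n_1}(\lambda)$. This equation fails at $\lambda=0$, so it has only finitely many solutions in $\ol\Delta$. Thus $K$ is a point.

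If $(\xi_n)$ were normal near $\lambda_1$, then it would tend to $\infty$ uniformly on a disk around $\lambda_1$. By Harnack's inequality for $\log|\xi_n|$, a smaller closed disk would satisfy the hypotheses on $K$. This is impossible, so $\lambda_1\in\Bif$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:rigid}]
Let $\mathcal C_k$ be the closure of the union of all continua in $\Rep\cap\ol\Delta$ that have diameter at least $1/k$. Every point of $\mathcal C_k$ lies on a Hausdorff limit of such continua. This limit is a non-degenerate continuum that still satisfies the bound from Lemma~\ref{lem:osc}. Hence $\mathcal C_k$ contains no parameter $\lambda_1$ as in Lemma~\ref{lem:point}.

By Lemmas~\ref{lem:hitting} and~\ref{lem:point}, these parameters form a dense subset of $\Bif\cap\Delta$. Thus each $\mathcal C_k\cap\Bif\cap\Delta$ is nowhere dense in $\Bif\cap\Delta$. Finally, by boundary bumping, every parameter in $\Delta$ with non-trivial fiber belongs to some $\mathcal C_k$.
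\end{proof}

\end{document}
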